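\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{tcolorbox}
\usepackage{thm-restate}
\usepackage[boxed,noend]{algorithm2e}
\SetAlCapSkip{1em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\defeq{\stackrel{\mathrm{def}}{=}}

\begin{document}

\title{Fully Dynamic Densest Subgraph from a Grid of Maximal Assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Sawlani and Wang [STOC~'20] that a $(1-\epsilon)$-approximate densest subgraph can be maintained deterministically in worst-case time $\mathrm{poly}(\log n,\epsilon^{-1})$ per update. Their algorithm and its successors keep an orientation locally balanced while working from out-of-date degrees. Ours keeps only \emph{maximal} assignments of edges to endpoints, arranged in a square grid in which unassigned edges move right and unused capacity moves down. One change to the input of a cell causes one change to its output and takes constant time. One recurrence shows that some cell holds a near-densest subgraph. The worst-case update time is $O(\log^3 n\cdot\epsilon^{-4})$, compared with the original $O(\log^4 n\cdot\epsilon^{-6})$.

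The same grid also handles vertex-weighted graphs, and hence directed graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Large networks change constantly, and solving a problem afresh after every change is rarely affordable. A dynamic algorithm repairs its previous solution instead. The strongest form of guarantee for such an algorithm is deterministic and bounds the cost of every single update.

We study the \emph{densest subgraph problem} (DSP) in this setting. In an undirected graph $G=\langle V,E\rangle$, let $E(S)$ be the set of edges with both endpoints in $S$. The \emph{density} of $S$ and the \emph{maximum subgraph density} of $G$ are
\[
\rho_G(S)\defeq\frac{|E(S)|}{|S|},\qquad \rho_G^*\defeq\max_{S\subseteq V}\rho_G(S).
\]
Dense subgraphs are used, for example, to find communities and link spam \cite{GKT05}. Sawlani and Wang \cite{SW20} proved that a near-densest subgraph can be maintained deterministically in polylogarithmic worst-case time. The purpose of this paper is to give a simpler proof of their theorem.

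\subsection{Background and related work}

A \emph{fully dynamic $(1-\epsilon)$-approximation algorithm} for DSP accepts edge insertions and deletions, and answers a query with a number between $(1-\epsilon)\rho_G^*$ and $\rho_G^*$. Up to rescaling $\epsilon$ and the answer, this is the same as a $(1+\epsilon)$-approximation.

Static DSP can be solved by maximum flow \cite{Gol84} or by a linear program \cite{Cha00}. The dual program assigns edges to their endpoints so as to minimize the largest load, and this view also gives a near-linear time approximation scheme \cite{BGM14}. Bhattacharya et al.\ \cite{BHNT15} obtained a fully dynamic $(1/4-\epsilon)$-approximation in polylogarithmic amortized time.

Sawlani and Wang \cite{SW20} reached the factor $1-\epsilon$ with worst-case update time $O(\log^4 n\cdot\epsilon^{-6})$. Building on Kopelowitz et al.\ \cite{KKPS14}, they orient copies of the edges so that no edge points to a vertex of much higher load, and restore this condition by flipping chains of edges. A vertex cannot afford to tell all its neighbors its load, so the algorithm works with stale loads that are refreshed in round-robin order. It runs one instance for each guess of the density, and postpones insertions in the instances whose guess is too small.

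The closest later works are those of Chekuri and Quanrud \cite{CQ22} and Chekuri et al.\ \cite{CCH24}. They remove the guesses by making the local condition multiplicative, and obtain worst-case update times of $O(\log^3 n\log\log n\cdot\epsilon^{-6})$ and $O(\log^3 n\log\rho_G^*\cdot\epsilon^{-6})$, respectively. Their proofs still have to bound the length of the chains, control the error in the stale loads, and pass from local balance to global optimality. More recently, De Man et al.\ \cite{DDGW26} obtained update time $O(\log n\cdot\epsilon^{-5})$ by balancing vertex ``pressures'', but that bound is amortized.

Several of our ingredients are borrowed. Assigning copies of edges to endpoints and trying every power of two as a guess both follow \cite{SW20}. Stacking maximal structures, each built on what the previous one left over, is familiar from dynamic forest packings \cite{TK00}. Greedy packings have been used for dynamic density in \cite{AK25,dVG25}, where the deterministic bounds grow with the density. Our rows resemble repeated greedy passes over the edges \cite{SDCS20}, and our columns resemble the load levels in the analysis of online assignment \cite{ANR95}. Ranked copies of vertices also appear in work on stable matchings \cite{Kav14}. The exponential weights in our analysis are the usual device behind Chernoff bounds. We are not aware of an earlier use of the two-dimensional grid for this problem.

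\subsection{Our results}

Our main result contains Theorem~1.1 of \cite{SW20}, with a smaller update time.

\begin{restatable}{theorem}{dynamic}\label{thm:dynamic}
For every $0<\epsilon<1$, DSP on $n$-vertex graphs has a deterministic fully dynamic $(1-\epsilon)$-approximation algorithm in which every insertion or deletion takes $O(\log^3 n\cdot\epsilon^{-4})$ time and every query takes $O(1)$ time, both in the worst case. On request, the algorithm lists a vertex set of density at least $(1-\epsilon)\rho_G^*$ in time $O(\beta+1)$, where $\beta$ is the size of the set.
\end{restatable}

The proof consists of a four-case update rule (Lemma~\ref{lem:cell}) and one induction (Theorem~\ref{thm:grid}), and it uses no outside results. There is no balance condition and there are no stale values. Nothing is postponed, the guesses do not interact, and the output set is stored explicitly instead of being searched for.

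The price is memory. With $m$ edges we use $O((n+m)\log^3 n\cdot\epsilon^{-4})$ space, and as much time for initialization. The theorem of \cite{SW20} bounds neither quantity, but \cite{CQ22} achieves linear space.

With a little more work we also recover the second theorem of \cite{SW20}, which has update time $O(\log^5 n\cdot\epsilon^{-7})$. Li and Quanrud \cite{LQ23} had reduced this to $O(\log^4 n\cdot\epsilon^{-7})$, up to $\log\log$ factors.

\begin{restatable}{theorem}{directed}\label{thm:directed}
The guarantees of Theorem~\ref{thm:dynamic} hold for DSP on directed graphs, with worst-case update time $O(\log^4 n\cdot\epsilon^{-6})$.
\end{restatable}

\subsection{Organization}

Section~\ref{sec:prelims} defines maximal assignments, and Section~\ref{sec:dynamic} proves Theorem~\ref{thm:dynamic}. Sections~\ref{sec:weighted} and~\ref{sec:directed}, which are not needed for the main theorem, treat vertex-weighted and directed graphs.

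\section{Preliminaries}\label{sec:prelims}

The graph $G=\langle V,E\rangle$ is simple and has a fixed set of $n\ge2$ vertices. It starts with no edges; a given initial graph is inserted edge by edge. We set $\rho_G(\emptyset)=0$. Note that $|E|\le n\rho_G^*$, and that $1/2\le\rho_G^*\le n/2$ whenever $E\neq\emptyset$.

An \emph{instance} is a pair $(H,b)$, where $H$ is a set of edges on $V$ and $b:V\to\mathbb{Z}_{\ge0}$ gives each vertex a \emph{capacity}.

\begin{definition}
An \emph{assignment} for $(H,b)$ gives each edge in some subset of $H$ to one of its two endpoints, so that each vertex $v$ receives at most $b(v)$ edges. Its \emph{remainder} is the instance $(H',b')$, where $H'$ is the set of unassigned edges and $b'(v)$ is $b(v)$ minus the number of edges that $v$ receives. A vertex $v$ is \emph{saturated} if $b'(v)=0$. The assignment is \emph{maximal} if both endpoints of every edge in $H'$ are saturated.
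\end{definition}

A \emph{unit change} to an instance adds or removes one edge, or raises or lowers one capacity by $1$.

\section{Fully Dynamic Algorithm}\label{sec:dynamic}

\subsection{Intuition and overview}\label{subsec:intuition}

Maximal assignments are very easy to maintain: a unit change to the instance can be answered with a single unit change to the remainder. So if one assignment works on the remainder of another, and so on, an update travels along one path and never branches.

A single maximal assignment is too crude to give a $(1-\epsilon)$-approximation. We therefore use $K^2$ of them, where
\[
K\defeq\left\lceil 8\epsilon^{-2}\log_2(16n)\right\rceil .
\]
Each of $K$ rows is supplied with a copy of $E$, and each of $K$ columns is supplied with $c$ units of capacity per vertex. Here the integer $c\ge1$ is a guess for $\rho_G^*$.

\begin{tcolorbox}
\begin{center}$\textsc{Grid}(G,c)$\end{center}
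Let $E_{i,0}=E$ and $b_{0,j}\equiv c$ for $1\le i,j\le K$. Cell $(i,j)$ holds an arbitrary maximal assignment for the instance $(E_{i,j-1},b_{i-1,j})$, and its remainder is called $(E_{i,j},b_{i,j})$:
\[
\begin{array}{ccc}
 & b_{i-1,j} & \\
 & \downarrow & \\
E_{i,j-1}\ \longrightarrow & \fbox{cell $(i,j)$} & \longrightarrow\ E_{i,j}\\
 & \downarrow & \\
 & b_{i,j} &
\end{array}
\]
The saturated set of the cell is $S_{i,j}\defeq\{v: b_{i,j}(v)=0\}$. Its \emph{score} is $|E_{i,j}|/|S_{i,j}|$, or $0$ if $S_{i,j}$ is empty.
\end{tcolorbox}

By maximality, $E_{i,j}\subseteq E(S_{i,j})$. Hence, whatever the guess $c$ is,
\begin{equation}\label{eq:sound}
\text{score of cell }(i,j)\ \le\ \rho_G(S_{i,j})\ \le\ \rho_G^*.
\end{equation}
The algorithm simply reports the cell of highest score.

Informally, the reason this works is as follows. If all scores are at most $\mu$, then the grid assigns all $K$ copies of $E$ within about $K\mu/c$ columns. The deviation is that of a random walk, $O(\sqrt{K\log n})$, which is small compared with $\epsilon K$. But the copies of a densest subgraph need at least $K\rho_G^*/c$ columns, so $\mu$ cannot be much below $\rho_G^*$. Section~\ref{subsec:sufficiency} makes this precise, and Sections~\ref{subsec:cell} and~\ref{subsec:overall} maintain the grid.

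\subsection{Sufficiency of maximality}\label{subsec:sufficiency}

\begin{theorem}\label{thm:grid}
If $\rho_G^*\le c\le2\rho_G^*$, then some cell of $\textsc{Grid}(G,c)$ has score at least $(1-\epsilon)\rho_G^*$.
\end{theorem}

\begin{proof}
Write $\rho=\rho_G^*$, $\delta=\epsilon/2<1/2$ and $\mu=(1-2\delta)\rho$. Suppose that every score is at most $\mu$. For $0\le i,j\le K$, let
\[
F(i,j)\defeq\sum_{k=1}^{i}|E_{k,j}|
\]
be the number of edge copies in the first $i$ rows that are still unassigned after $j$ columns.

\medskip\noindent\emph{Small scores make $F$ decay.}
Let $i,j\ge1$. The cells $(1,j),\dots,(i,j)$ together assign $F(i,j-1)-F(i,j)$ edge copies, and each vertex of $S_{i,j}$ receives $c$ of them. Therefore
\[
c\,\bigl(F(i,j)-F(i-1,j)\bigr)=c\,|E_{i,j}|\le\mu c\,|S_{i,j}|\le\mu\,\bigl(F(i,j-1)-F(i,j)\bigr),
\]
that is,
\begin{equation}\label{eq:rec}
(c+\mu)\,F(i,j)\le c\,F(i-1,j)+\mu\,F(i,j-1).
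\end{equation}
Put $x=1-\delta\rho/c\in(0,1)$ and $y=(1-\delta)/(1-2\delta)$, so that $cx+\mu y=c+\mu$. We claim that
\begin{equation}\label{eq:upper}
x^iy^jF(i,j)\le nc/\delta\qquad\text{for all }0\le i,j\le K.
\end{equation}
For $i=0$ the left side is zero. For $j=0$ it is $ix^i|E|\le|E|/(1-x)\le nc/\delta$, because $ix^i\le 1+x+\dots+x^{i-1}$ and $|E|\le n\rho$. For $i,j\ge1$, multiply \eqref{eq:rec} by $x^iy^j$. By induction on $i+j$, the right side is then at most $(cx+\mu y)\,nc/\delta=(c+\mu)\,nc/\delta$. This proves the claim.

\medskip\noindent\emph{A densest subgraph keeps $F$ large.}
Let $J=\lfloor K\rho/c-1/\delta\rfloor$. Since $1/2\le\rho/c\le1$ and $1+1/\delta\le\delta^{-2}$, the choice of $K$ gives
\[
K\ \ge\ J\ >\ K/2-\delta^{-2}\ \ge\ \delta^{-2}\log_2(8n).
\]
Let $S^*$ be a densest set. The rows are supplied with $K\rho|S^*|$ copies of edges inside $S^*$. These can be assigned only to vertices of $S^*$, whose total capacity in the first $J$ columns is $Jc|S^*|$. Hence
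\[
F(K,J)\ge(K\rho-Jc)\,|S^*|\ge c/\delta,
\]
and \eqref{eq:upper} yields $x^Ky^J\le n$.

On the other hand, $x\ge(1-\delta)^{\rho/c}$ by Bernoulli's inequality. Also $(1-\delta)^{1+1/\delta}\ge1/8$, since $\delta<1/2$, and $(1-\delta)y=1+\delta^2/(1-2\delta)\ge 1+\delta^2\ge2^{\delta^2}$. Thus
\[
x^Ky^J\ \ge\ (1-\delta)^{J+1+1/\delta}\,y^J\ \ge\ \tfrac18\cdot2^{\delta^2J}\ >\ n,
\]
a contradiction.
\end{proof}

\subsection{Data structure for a maximal assignment}\label{subsec:cell}

\begin{lemma}\label{lem:cell}
A maximal assignment can be maintained under unit changes to its instance so that each change takes $O(1)$ worst-case time and causes exactly one unit change to the remainder. The list of saturated vertices, its length, and the number of unassigned edges are maintained as well.
\end{lemma}

\begin{algorithm}[!htb]
\DontPrintSemicolon
\SetKwProg{Op}{Operation}{}{}
\Op{$\mathtt{add\_edge}(e)$}{
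  \lIf{some endpoint $v$ of $e$ has $b'(v)>0$}{assign $e$ to $v$ and \underline{decrement $b'(v)$}}
  \lElse{\underline{add $e$ to $H'$}}
}
\BlankLine
\Op{$\mathtt{add\_capacity}(v)$}{
  \lIf{some $e\in H'$ is incident to $v$}{assign $e$ to $v$ and \underline{remove $e$ from $H'$}}
  \lElse{\underline{increment $b'(v)$}}
}
\BlankLine
\Op{$\mathtt{remove\_edge}(e)$}{
  \lIf{$e\in H'$}{\underline{remove $e$ from $H'$}}
  \lElse{take $e$ away from the vertex $v$ that holds it, and call $\mathtt{add\_capacity}(v)$}
}
\BlankLine
\Op{$\mathtt{remove\_capacity}(v)$}{
  \lIf{$b'(v)>0$}{\underline{decrement $b'(v)$}}
  \lElse{take any one edge $e$ away from $v$, and call $\mathtt{add\_edge}(e)$}
}
\caption{The four unit changes in one cell. Changes to the remainder $(H',b')$ are underlined.\label{alg:cell}}
\end{algorithm}

\begin{proof}
We use Algorithm~\ref{alg:cell}. Every operation executes exactly one underlined instruction, so it makes exactly one unit change to the remainder.

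The first two operations preserve maximality, since an edge enters $H'$ only when both its endpoints are saturated, and $b'(v)$ grows only when no edge of $H'$ touches $v$. The first branches of the other two operations only shrink $H'$ or $b'$, which also preserves maximality. Their second branches begin by discarding an assigned edge together with the unit of capacity that it used. This leaves a maximal assignment, with the same remainder, for a smaller instance. The call then puts back whichever of the two was not meant to be removed. In $\mathtt{remove\_capacity}$ the edge $e$ exists, because $v$ had positive capacity and is saturated.

For each vertex $v$ we store $b'(v)$, a list of the edges assigned to $v$, and a list of the edges of $H'$ incident to $v$. We also store the list of saturated vertices, its length, and $|H'|$. All lists are doubly linked. Each vertex and each edge has a record with its positions in these lists, and the record of an edge also names the vertex holding it, if any. Given the record of its argument, an operation takes $O(1)$ time.
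\end{proof}

\subsection{Overall algorithm}\label{subsec:overall}

We can now prove the main theorem, repeated here for convenience.

\dynamic*

\begin{proof}
Maintain $\textsc{Grid}(G,c)$ for every $c\in\{1,2,4,\dots\}$ with $c\le n$, using Lemma~\ref{lem:cell} in each cell. There are $O(K^2\log n)$ cells in total. Each vertex and each edge of $G$ owns an array with one record per cell. The array of an edge is created when the edge is inserted, and is found through a balanced search tree on $E$.

To insert or delete an edge, do the following for each grid and each row $i$ in turn. Apply the update to $E_{i,0}$, which is a unit change to the instance of cell $(i,1)$. The cell responds with one unit change to its remainder. If this change concerns an edge, hand it to the cell on the right; if it concerns a capacity, hand it to the cell below. Continue until the change leaves the grid. Each step increases the sum of the two coordinates, so fewer than $2K$ cells are visited. Afterwards every cell again holds a maximal assignment for the instance that it is supplied with. So once all rows are processed, we have a valid $\textsc{Grid}(G,c)$ for the new graph.

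Finally, scan all cells of all grids, and store the highest score $\lambda$ and a pointer to a cell attaining it. The whole update takes $O(K^2\log n)=O(\log^3 n\cdot\epsilon^{-4})$ time.

A query returns $\lambda$, and a request for the subgraph reads out the saturated list $S$ of the stored cell. These take $O(1)$ and $O(|S|+1)$ time. By \eqref{eq:sound}, $\lambda\le\rho_G(S)\le\rho_G^*$, which settles the case $E=\emptyset$. Otherwise $1/2\le\rho_G^*\le n/2$, so one of the guesses satisfies $\rho_G^*\le c\le2\rho_G^*$, and Theorem~\ref{thm:grid} gives $\lambda\ge(1-\epsilon)\rho_G^*$.
\end{proof}

\section{Vertex-weighted Densest Subgraph}\label{sec:weighted}

Now let the vertices carry fixed weights $\omega:V\to[1,W]$, and define $\rho_G(S)\defeq|E(S)|/\omega(S)$, where $\omega(S)=\sum_{v\in S}\omega(v)$. We count arithmetic on weights as constant time.

Suppose first that $c>0$ is a real number for which every $c\,\omega(v)$ is an integer. Supply each column with the capacities $b_{0,j}(v)=c\,\omega(v)$, define the score of a cell as $|E_{i,j}|/\omega(S_{i,j})$, and replace $n$ in the definition of $K$ by an upper bound $N$ on $\omega(V)$. Then \eqref{eq:sound} and Theorem~\ref{thm:grid} still hold, even with parallel edges. Their proofs are unchanged, apart from reading $\omega(S)$ for the size of a vertex set $S$ and $N$ for $n$. So we only need to round the capacities to integers.

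\begin{theorem}\label{thm:weighted}
The guarantees of Theorem~\ref{thm:dynamic} hold for graphs with vertex weights in $[1,W]$, with worst-case update time $O(\log^3(nW)\cdot\epsilon^{-5})$.
\end{theorem}

\begin{proof}
Replace every edge by $q=\lceil6/\epsilon\rceil$ parallel copies. The guesses are the numbers $c=\frac{q}{2W}(3/2)^k\le qn$ for integers $k\ge0$. For each guess, maintain a grid with accuracy $\epsilon/2$ for this multigraph under the rounded weights $\omega_c(v)=\lceil c\,\omega(v)\rceil/c$. Since $\omega\le\omega_c\le\omega+1/c\le2W$, we may take $N=2nW$. Each cell also keeps the weight of its saturated set. There are $O(\log(nW))$ guesses, so an update takes $O(qK^2\log(nW))$ time, as claimed.

We report the highest score divided by $q$. As $\omega_c\ge\omega$, this is at most the density in $G$ of the corresponding saturated set.

For the lower bound, assume $E\neq\emptyset$ and write $\rho=\rho_G^*\in[1/(2W),n/2]$. Pick a guess with $q\rho\le c\le\frac32q\rho$. A densest set $S^*$ induces no isolated vertex, so $|S^*|\le2|E(S^*)|=2\rho\,\omega(S^*)$. Consequently
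\[
\omega_c(S^*)\le\omega(S^*)+|S^*|/c\le(1+2/q)\,\omega(S^*).
\]
The maximum density $\rho_c$ of the multigraph under $\omega_c$ therefore lies between $q\rho/(1+2/q)$ and $q\rho$. As $q\ge6$, it follows that $\rho_c\le c\le2\rho_c$. By the weighted form of Theorem~\ref{thm:grid}, some score is at least $(1-\epsilon/2)\rho_c\ge(1-\epsilon)q\rho$.
\end{proof}

\section{Directed Densest Subgraph}\label{sec:directed}

In a directed graph, the density of a pair of nonempty sets $S,T\subseteq V$ is $|E(S,T)|/\sqrt{|S||T|}$, where $E(S,T)$ is the set of edges from $S$ to $T$ \cite{KV99}. The reduction below is that of Charikar \cite{Cha00}, in the form given in \cite{SW20}.

\directed*

\begin{proof}
For $t>0$, let $G_t$ be the undirected graph with a left copy $v^L$ of weight $1/(2t)$ and a right copy $v^R$ of weight $t/2$ for each $v\in V$. It has an edge $u^Lv^R$ for each directed edge $(u,v)$. The set $S^L\cup T^R$ spans $|E(S,T)|$ edges and has weight
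\[
\tfrac12\bigl(|S|/t+t|T|\bigr)\ \ge\ \sqrt{|S||T|}.
\]
So its density in $G_t$ is at most the density of the pair $(S,T)$. If $t$ is within a factor $1+\epsilon/2$ of $\sqrt{|S|/|T|}$, then the weight is at most $(1+\epsilon/2)\sqrt{|S||T|}$, and the two densities agree up to this factor.

Apply Theorem~\ref{thm:weighted} with accuracy $\epsilon/2$ to $G_t$ for each of the $O(\log n/\epsilon)$ integer powers $t$ of $1+\epsilon/2$ in $[n^{-1/2},n^{1/2}]$. In each $G_t$ the weights differ by a factor of at most $n$, so they can be scaled into $[1,n]$, and the answer scaled back. After each update, store the best answer. It is at least $(1-\epsilon/2)/(1+\epsilon/2)\ge1-\epsilon$ times the optimum, and the pair $(S,T)$ is read from the corresponding saturated list.
\end{proof}

\end{document}
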